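\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mc}{\mathcal}
\newcommand{\op}{\operatorname}
\newcommand{\SLC}{\op{SL}(2,\C)}
\newcommand{\su}{\op{SU}(2)}
\newcommand{\HP}{\mathit{HP}}
\newcommand{\Crit}{\op{Crit}}
\renewcommand{\Im}{\op{Im}}

\begin{document}
\title{Sheaf-theoretic $\SLC$ Floer homology detects the unknot}
\author{Claude}
\date{Autonomous unpublished manuscript}

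\begin{abstract}
We prove that the sheaf-theoretic $\SLC$ Floer cohomology of C\^ot\'e and Manolescu detects the unknot, and that the three-manifold invariant of Abouzaid and Manolescu detects $S^3$ among integral homology spheres. Both results rest on a lower bound: the components of the space of irreducible $\su$ characters give independent classes in degree zero. We also show that the knot invariant is independent of the meridian trace outside a finite set, and that its Euler characteristic is additive under connected sums for every trace other than $\pm2$.
\end{abstract}

\maketitle

\section{Introduction}

Kronheimer and Mrowka used instanton homology to show that the group of a nontrivial knot in $S^3$ has an irreducible $\su$ representation with traceless meridian \cite{KM10}. There is also a Floer theory for the group $\SLC$, built from sheaves. Abouzaid and Manolescu \cite{AM} attached to a closed oriented three-manifold $Y$ a perverse sheaf on its variety of irreducible characters, with hypercohomology $\HP^*(Y)$. For a knot $K\subset Y$ and $\tau\in(-2,2)$, C\^ot\'e and Manolescu \cite{CM} constructed a perverse sheaf $P^\bullet_\tau(K)$ on the variety $X^\tau_{irr}(K)$ of irreducible characters of the knot group with meridian trace $\tau$. Their main theorem says that this sheaf and its hypercohomology $\HP^*_\tau(K)$ are invariants of the knot. They left three questions open: whether these groups detect the unknot, whether they are generically independent of $\tau$, and whether their Euler characteristic $\chi_\tau(K)$ is additive.

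The closest subsequent work is that of C\^ot\'e and Neithalath \cite{CN}. They extended the construction to all $\tau\in\C\setminus\{\pm2\}$, and proved that $\chi_\tau$ is generically constant and generically additive. Generic constancy of the groups themselves was known for a class of knots with one-dimensional character variety \cite{CM, CN}. We know of no earlier answer to the detection question.

In this paper we answer all three questions affirmatively. For detection, one trace and one cohomological degree are enough.

\begin{theorem}\label{thm:main}
Let $K$ be a knot in an integral homology sphere $Y$, and let $\tau=0$. Then $\HP^0_\tau(K)$ has positive rank, unless $Y=S^3$ and $K$ is the unknot.
\end{theorem}

The invariant of the unknot in $S^3$ is zero, since its group is abelian. Theorem~\ref{thm:main} does not follow formally from the existence of irreducible characters, because a nonzero perverse sheaf can have no cohomology. Nor can one rely on isolated characters: Boden and Curtis \cite{BC} found nontrivial knots whose character varieties have no one-dimensional component other than the reducible one. Instead, we show that unitary characters always contribute. Let $Z^\tau(K)$ and $Z(Y)$ be the spaces of irreducible $\su$ characters in $X^\tau_{irr}(K)$ and $X_{irr}(Y)$, and let $b_0$ denote the number of connected components.

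\begin{theorem}\label{thm:bound}
Let $Y$ be an integral homology sphere.
\begin{enumerate}
\item[(a)] Let $K\subset Y$ be a knot with Alexander polynomial $\Delta_K$. If $\tau=m+m^{-1}\in(-2,2)$ and $\Delta_K(m^2)\ne0$, then $\op{rank}\HP^0_\tau(K)\ge b_0(Z^\tau(K))$.
\item[(b)] We have $\op{rank}\HP^0(Y)\ge b_0(Z(Y))$.
\end{enumerate}
\end{theorem}

No smoothness or reducedness is assumed. Part (b) lets us strengthen Zentner's theorem \cite{Zen} that $X_{irr}(Y)$ is nonempty for a homology sphere $Y\neq S^3$; compare the questions in \cite[Section 9]{AM}.

\begin{theorem}\label{thm:sphere}
If $Y$ is an integral homology sphere other than $S^3$, then $\HP^0(Y)$ has positive rank.
\end{theorem}

The proof of Theorem~\ref{thm:bound} goes as follows. Near a unitary character, the perverse sheaf is the sheaf of vanishing cycles of a holomorphic function $f$ that is real on $\R^n\subset\C^n$. The cycle $\R^n$ then defines a local cohomology class. An oscillatory integral shows that this class is never zero, and a Maslov index computation shows that the local classes glue. Since the unitary locus is compact and the character variety is affine, Morse theory turns these glued classes into a lower bound for the global cohomology. The idea of treating the real points as an integration cycle is not new. For isolated singularities it goes back to work of Palamodov \cite{Pal} and Barlet \cite{Bar}, and in Chern--Simons theory it is the starting point of Witten's paper \cite{Wit}.

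Our next result gives the local system whose existence was suggested in \cite[Section 1.2]{CN}.

\begin{theorem}\label{thm:generic}
Let $K$ be a knot in a closed, connected, oriented three-manifold. On the complement of a finite subset of $\C$ there is a local system of graded Abelian groups whose stalk at $\tau$ is $\HP^*_\tau(K)$.
\end{theorem}

\begin{corollary}\label{cor:generic}
Let $K\subset S^3$ be a nontrivial knot. Suppose that $K$ is hyperbolic, or that its meridian is not a boundary slope. Then $\HP^0_\tau(K)$ has positive rank for all but finitely many $\tau\in\C$.
\end{corollary}

Finally, we remove the finitely many exceptional traces from \cite[Theorem B]{CN}.

\begin{theorem}\label{thm:additive}
Let $K_1$ and $K_2$ be knots in integral homology spheres. For every $\tau\in\C\setminus\{\pm2\}$ we have $\chi_\tau(K_1\#K_2)=\chi_\tau(K_1)+\chi_\tau(K_2)$.
\end{theorem}

The trace $\tau=0$ may lie in the finite set excluded by Theorem~\ref{thm:generic}, so we have not settled the following.

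\begin{question}
Does Corollary~\ref{cor:generic} hold for every nontrivial knot in $S^3$?
\end{question}

Section~\ref{sec:prep} recalls the sheaves and proves two lemmas about their local models. Section~\ref{sec:real} proves a lower bound for Lagrangian intersections with a real structure, from which Section~\ref{sec:detect} deduces Theorems~\ref{thm:main}--\ref{thm:sphere}. Section~\ref{sec:param} treats the dependence on $\tau$, and Section~\ref{sec:sums} treats connected sums.

\section{Preparatory material}\label{sec:prep}

\subsection{The perverse sheaf of a Lagrangian intersection}
Let $f$ be a holomorphic function on a complex $n$-manifold $U$, vanishing at all of its critical points. Its perverse sheaf of vanishing cycles is
\[ \phi_f=R\Gamma_{\{\Im f\ge0\}}(\Z_U[n])|_{\Crit f}. \]
It is more usual to take the half-plane $\{\op{Re}f\ge0\}$. Rotating the half-plane identifies the two versions, compatibly with the isomorphisms $\psi_*\colon\phi_f\to\phi_{f'}$ induced by biholomorphisms $\psi$ with $f'\circ\psi=f$.

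Now let $(M,\omega)$ be a complex symplectic manifold of dimension $2n>0$. Let $L_0,L_1$ be closed complex Lagrangian submanifolds, equipped with square roots $K_{L_j}^{1/2}$ of their canonical bundles. Regard $X=L_0\cap L_1$ as an analytic space, with ideal $I\subset\mc O_{L_0}$. A \emph{polarization} at $p\in X$ is a local symplectic identification of $M$ with $T^*L_0$, equal to the identity on $L_0$, in which $L_1$ is transverse to the fibers. We denote it by its projection $\pi$. Then $L_1$ is the graph of $df_\pi$ for a function $f_\pi$ on a neighborhood $U\subset L_0$ of $p$. The partial derivatives of $f_\pi$ generate $I$, and we arrange that $f_\pi$ vanishes at the points of $X\cap U$. Let $Q_\pi$ be the double cover of $X\cap U$ consisting of isomorphisms $\beta\colon K_{L_1}^{1/2}\to K_{L_0}^{1/2}$ whose square is the isomorphism $\pi_*\colon K_{L_1}\to K_{L_0}$.

Bussi's sheaf $P=P^\bullet_{L_0,L_1}$ \cite{Bus} is the perverse sheaf that \cite[Theorem 6.9]{BBDJS} attaches to the oriented d-critical locus $X$. We use the following properties.
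\begin{enumerate}
\item[(P1)] A polarization $\pi$ gives an isomorphism $P|_{X\cap U}\cong\phi_{f_\pi}\otimes_{\Z/2}Q_\pi$.
\item[(P2)] Let $\psi$ be a local biholomorphism of $L_0$ that is the identity on the analytic space $X$ and satisfies $f_{\pi'}\circ\psi=f_\pi$. Then $(\det d\psi)^{-1}Q_\pi=Q_{\pi'}$, and the transition map between the two isomorphisms in (P1) is $v\otimes\beta\mapsto\psi_*v\otimes(\det d\psi)^{-1}\beta$.
\item[(P3)] The sheaf $P$ is isomorphic to its Verdier dual $\mathbb DP$.
\end{enumerate}
Property (P2) is the case of the cited theorem in which the embedding of charts has codimension zero. It is consistent because of \cite[Theorem 3.1]{BBDJS}:
\begin{enumerate}
\item[(P4)] If $f\circ\psi=f$ and $\psi$ is the identity on the analytic space $\Crit f$, then $\det d\psi=\pm1$ at the critical points, and $\psi_*$ acts on $\phi_f$ by this sign.
\end{enumerate}

In the next lemma, all data may depend holomorphically on a parameter. In that case $I$ is an ideal on the total space, derivatives are taken with the parameter fixed, ``constant'' means ``function of the parameter'', and $\psi$ preserves the parameter.

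\begin{lemma}\label{lem:moser}
\textup{(a)} For two polarizations at $p$, the germ $f_{\pi'}-f_\pi$ lies in $I^2$, up to a constant.

\textup{(b)} Let $f,f'$ be germs with a critical point at $p$. Suppose that the partial derivatives of each generate the same ideal $I$, and that $f'-f\in I^2$. Then there is a local biholomorphism $\psi\equiv\op{id}\pmod I$ with $f'\circ\psi=f$. If $f$ and $f'$ are real and have zero Hessian at $p$, then $\psi$ can be taken real.
\end{lemma}

\begin{proof}
(a) The tautological one-forms $\lambda,\lambda'$ of the two polarizations have the same differential and vanish at each point of $L_0$. Hence $\lambda'-\lambda=dh$, where $h$ vanishes to second order along $L_0$. On $L_1$ we get $f_{\pi'}\circ\pi'-f_\pi\circ\pi=h$ up to a constant. Identify $L_1$ with $L_0$ by $\pi$. Then $h|_{L_1}\in I^2$. Also $\pi'\equiv\pi\pmod I$ and the derivatives of $f_{\pi'}$ lie in $I$, so $f_{\pi'}\circ\pi'-f_{\pi'}\circ\pi\in I^2$.

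(b) We use Moser's method. Write $f'-f=(\nabla f)^TA\nabla f$ with $A$ symmetric, and put $f_t=f+t(f'-f)$. Then $\nabla f_t=(1+tC)\nabla f$ for a matrix $C$ with $C(p)=2HA(p)$, where $H$ is the Hessian of $f$ at $p$. The Hessian of $f'$ at $p$ is $(1+C(p))H$. It has the same kernel as $H$, since both kernels are determined by $I$. So $1+C(p)$ is injective on the image of $H$. It preserves this image and is the identity on the quotient, so it is invertible.

Choose a path from $0$ to $1$ in $\C$ along which $1+tC(p)$ is invertible. The vector field $v_t=-(1+tC^T)^{-1}A\nabla f$ has coefficients in $I$ and satisfies $v_t\cdot\nabla f_t=-(f'-f)$. Its flow along the path is the required $\psi$. In the real case we take $A$ real, and use the segment $[0,1]$, as $C(p)=0$.
\end{proof}

The \emph{distinguished subvarieties} of a nonzero ideal are the images of the components of the exceptional divisor in its normalized blowup. They depend only on the integral closure of the ideal.

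\begin{lemma}\label{lem:constr}
For nonconstant $f$, the sheaf $\phi_f$ is constructible with respect to any complex Whitney stratification in which the distinguished subvarieties of the Jacobian ideal of $f$ are unions of strata.
\end{lemma}

\begin{proof}
For a field $k$, the complex $\phi_f\otimes^Lk$ is perverse, so its microsupport is the support of its characteristic cycle. That cycle is determined by the stalkwise Euler characteristic. The latter is the Behrend function of $\Crit f$, a linear combination of the Euler obstructions of the distinguished subvarieties \cite[Section 1]{Beh}, \cite[Section 4]{JS}. So the microsupport lies in the union of their conormal varieties. Taking $k=\Z/\ell$ for all primes $\ell$ gives the same conclusion over $\Z$, since normal Morse groups are finitely generated. Now apply \cite[Proposition 8.4.1]{KS}.
\end{proof}

In particular, if $L_0$ and $X$ are algebraic, then $P$ is algebraically constructible. Its hypercohomology is then finitely generated and commutes with tensoring with $\C$.

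\subsection{Character varieties}\label{sec:char}
Let $G=\SLC$, and write $\tau=m+m^{-1}\ne\pm2$ and $D=\op{diag}(m,m^{-1})$. Let $T\cong\C^*$ be the group of diagonal matrices modulo $\pm1$. Choose a Heegaard splitting $(\Sigma,U_0,U_1)$ of the knot exterior as in \cite[Section 3]{CM}. Thus $\Sigma$ has genus $g\ge6$ and two meridional boundary circles, and $\pi_1(U_j)$ is free on the meridian $\mu$ and $g$ other generators. Then $M=X^\tau_{irr}(\Sigma)$ is complex symplectic of dimension $6g-2$, the $L_j=X^\tau_{irr}(U_j)$ are Lagrangians with unique square roots of their canonical bundles, and $X$ is the scheme $\mathscr X^\tau_{irr}(K)$. By definition $P^\bullet_\tau(K)=P$. After a stabilization we may assume $\dim X<\dim L_0$. Conjugating the image of $\mu$ to $D$ gives
\begin{equation}\label{eq:L}
L_j\cong\{(A_1,\dots,A_g)\in G^g \text{ neither all upper nor all lower triangular}\}/T.
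\end{equation}
The removed set has complex codimension $g$, so $L_j$ is simply connected.

If $Y$ is an integral homology sphere, there is exactly one reducible character with meridian trace $\tau$. By \cite[Section 6]{CCGLS}, it is an isolated point of the affine variety $X^\tau(K)$ of all characters with this trace, provided that $\Delta_K(m^2)\ne0$.

The sheaf of \cite{AM} is defined in the same way from a closed Heegaard surface of $Y$.

\section{Real points of Lagrangian intersections}\label{sec:real}

In this section sheaves have complex coefficients. Let $\sigma$ be an antiholomorphic involution of $M$ that preserves $L_0$ and $L_1$ and satisfies $\sigma^*\omega=\bar\omega$. Let $M_\R$ be a union of components of its fixed set. It is a real symplectic manifold, and the $L_{j,\R}=L_j\cap M_\R$ are Lagrangian in it. Put $Z=X\cap M_\R$. We make two assumptions.
\begin{enumerate}
\item[(A.1)] The reduced space of $X$ is a closed algebraic subvariety of some $\C^N$, on which $\sigma$ acts by complex conjugation. The set $Z$ is compact.
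\item[(A.2)] We have $w_2(M_\R)=0$, and both $L_{j,\R}$ are simply connected.
\end{enumerate}

\begin{theorem}\label{thm:real}
Under \textup{(A.1)} and \textup{(A.2)}, we have $\dim\HH^0(X,P)\ge b_0(Z)$.
\end{theorem}

\subsection{Reduction to the real locus}
Let $\iota\colon Z\to X$ be the inclusion. Note that $Z$ is open and closed in $X\cap\R^N$.

\begin{lemma}\label{lem:runge}
Let $\mc F$ be a perverse sheaf on $X$.
\begin{enumerate}
\item[(a)] We have $\mc H^k(\iota^!\mc F)=0$ for $k<0$.
\item[(b)] The restriction map $\HH^0(X,\mc F)\to\HH^0(Z,\iota^*\mc F)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The support of $\mc H^{-d}(\mathbb D\mc F)$ has complex dimension at most $d$, so it meets $\R^N$ in real dimension at most $d$. By the hypercohomology spectral sequence, $\HH^k_c(V,\iota^*\mathbb D\mc F)=0$ for $k>0$ and every open $V\subset Z$. The dual of this group is $\HH^{-k}(V,\iota^!\mc F)$.

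(b) This is the Andreotti--Frankel argument. Write $z=x+iy$, and choose $R$ with $Z\subset\{|x|<R\}$. Let $\kappa\ge0$ be a smooth convex function on $[0,\infty)$ with zero set $[0,R^2]$. Then $\varphi=|y|^2+\kappa(|x|^2)$ is proper and strictly plurisubharmonic. Put $X_a=X\cap\{\varphi\le a\}$, so that $Z$ is open and closed in $X_0$.

Fix a Whitney stratification adapted to $\mc F$, and let $0<a<b$ be stratified regular values of $\varphi$. Between these levels, perturb $\varphi$ to a strictly plurisubharmonic stratified Morse function. A critical point on a stratum of complex dimension $d$ has index at most $d$. Since $\mc F$ is perverse, the normal Morse group there is concentrated in degree $-d$; see \cite[Part II, Section 6.A]{GM} or \cite[Chapter 6]{Sch}. Hence $\HH^k(X_b,X_a;\mc F)=0$ for $k>0$, and $\HH^0(X_b,\mc F)\to\HH^0(X_a,\mc F)$ is onto. Letting $b\to\infty$, we see that every degree zero class on $X_a$ extends to $X$. Every class on the compact set $X_0$ extends to some $X_a$, and the result follows.
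\end{proof}

Put $\mc S=\mc H^0(\iota^!P)$, a sheaf on $Z$. By Lemma~\ref{lem:runge}, (P3), and Verdier duality on the compact set $Z$,
\begin{equation}\label{eq:reduce}
\dim\HH^0(X,P)\ge\dim\HH^0(Z,\iota^*P)=\dim\HH^0(Z,\iota^!P)=\dim\Gamma(Z,\mc S).
\end{equation}
We will construct a section of $\mc S$ that vanishes nowhere.

\subsection{The real cycle}
In this subsection $U\subset\C^n$ is open, and $f$ is a holomorphic function on $U$ that is real on $U_\R=U\cap\R^n$ and vanishes on $X=\Crit f$. Put $Z=X\cap\R^n$ and $\mc G=R\Gamma_{\{\Im f\ge0\}}(\C_U)$. Let $A\subset\{\Im f\ge0\}$ be closed, with $A\cap X\subset Z$. Poincar\'e duality and restriction to $X$ give a map from Borel--Moore homology
\begin{equation}\label{eq:cycle}
H_n^{BM}(A)\cong H^n_A(U)=\HH^n_A(U,\mc G)\longrightarrow\HH^0_Z(X,\phi_f),
\end{equation}
compatible with enlarging $A$. Orient $U_\R$, and let $c_f$ be the image of $[U_\R]$. The corresponding class $u\in\HH^n_{U_\R}(U,\mc G)$ is the Thom class of $U_\R$.

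\begin{proposition}\label{prop:nonzero}
The germ of $c_f$ at every point of $Z$ is nonzero.
\end{proposition}

\begin{proof}
Take the point to be the origin. Suppose that $c_f$ vanishes on a neighborhood of the closed ball $\mathbb B$ of radius $r$. Write $z=x+iy$ and set
\[ E=\mathbb B\cap\{|y|\ge r/2\},\qquad W^\delta=\mathbb B\cap\{\Im f\le\delta\}. \]
As $E$ misses $\R^n$, the class $u$ restricts to $\HH^n(W^\delta,W^\delta\cap E;\mc G)$. The complex $\mc G$ vanishes where $\Im f<0$ and at the regular points of $\{\Im f=0\}$. So for $\delta=0$ the group is $\HH^0(X\cap\mathbb B,X\cap E;\phi_f)$, and the class is the image of $c_f$, which is zero. Cohomology commutes with decreasing intersections of compact sets, so the class is zero for some $\delta>0$.

Put $\epsilon=\delta/r^2$ and
\[ F=f+i\epsilon\sum z_j^2,\qquad W=\mathbb B\cap\{\Im F\le0\}. \]
Since $\Im F=\Im f+\epsilon(|x|^2-|y|^2)$, we have $W\subset W^\delta$ and $W\cap\R^n=\{0\}$. On the compact set $S=W\cap\partial\mathbb B\cap\{|y|\le r/2\}$ we have $\Im f\le-\epsilon r^2/2$. Hence the natural map $\mc G\to\C_U$ factors through the extension by zero $\C_{U\setminus S}$. Since $W\cap\partial\mathbb B\subset S\cup E$, we obtain a map
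\[ \HH^n(W^\delta,W^\delta\cap E;\mc G)\longrightarrow H^n(W,W\cap\partial\mathbb B)\cong H_n(\mathring{\mathbb B},\mathring{\mathbb B}\setminus W), \]
where the isomorphism is Poincar\'e--Lefschetz duality in the open ball. It takes the Thom class to the class of the real disk $\Delta=\{y=0,\ |x|\le r/2\}$, up to sign. That class is therefore zero. So there is a smooth chain $\Gamma$ in $\mathring{\mathbb B}\cap\{\Im F>0\}$ with $\partial\Gamma=\partial\Delta$.

A holomorphic $n$-form on the ball is exact. Thus for all $t>0$,
\[ \int_\Delta e^{itF}\,dz_1\cdots dz_n=\int_\Gamma e^{itF}\,dz_1\cdots dz_n. \]
The right side decays exponentially as $t\to\infty$. On the left, substitute $x=w/\sqrt t$. The integrand then has modulus $e^{-\epsilon|w|^2}$. Since $f(0)=0$ and $df(0)=0$, dominated convergence gives
\[ \lim_{t\to\infty}t^{n/2}\int_\Delta e^{itF}\,dx=\int_{\R^n}e^{\frac i2w^THw-\epsilon|w|^2}\,dw=\prod_{j=1}^n\Bigl(\frac{\pi}{\epsilon-ia_j/2}\Bigr)^{1/2}\ne0. \]
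Here $H$ is the Hessian of $f$ at $0$ and the $a_j\in\R$ are its eigenvalues. This is a contradiction.
\end{proof}

\subsection{Changing the polarization}
We return to the setting of Theorem~\ref{thm:real}. Call a polarization \emph{real} if it is the complexification of a real analytic polarization of $(M_\R,L_{0,\R},L_{1,\R})$. These exist at every point of $Z$ by the Darboux--Weinstein theorem, and for them $f_\pi$ is real. Fix an orientation of $L_{0,\R}$ and write $c_\pi=c_{f_\pi}$. For $p\in Z$, let $k_\pi=k_\pi(p)$ be the number of negative eigenvalues of the Hessian of $f_\pi$ at $p$.

\begin{lemma}\label{lem:change}
Let $\pi,\pi'$ be real polarizations at $p\in Z$. Suppose that $\beta\in Q_\pi$ and $\beta'\in Q_{\pi'}$ lie over $p$ and satisfy $\beta'/\beta\in i^{k_{\pi'}-k_\pi}\R_{>0}$. Then $c_\pi\otimes\beta=c_{\pi'}\otimes\beta'$ in the stalk $\mc S_p$.
\end{lemma}

\begin{proof}
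Both Hessians have kernel $T_pX$. Choose real functions $v$ on $L_0$ whose differentials form a basis of $T_p^*X$. The Morse lemma with parameters completes $v$ to two systems of real coordinates, $(v,w)$ and $(v,w')$, with
\[ f_\pi=f_0(v)+\sum\epsilon_jw_j^2,\qquad f_{\pi'}=f_0'(v)+\sum\epsilon_j'w_j'^2,\qquad \epsilon_j,\epsilon'_j=\pm1. \]
Here $f_0$ and $f'_0$ have zero Hessian, the $w_j$ and $w'_j$ lie in $I$, and $I_0=I\cap\C\{v\}$ is the Jacobian ideal of both $f_0$ and $f_0'$. By Lemma~\ref{lem:moser}(a), $f_0'-f_0\in I^2$. Setting $w=0$ shows that $f_0'-f_0\in I_0^2$. So the real case of Lemma~\ref{lem:moser}(b) gives real coordinates $v'\equiv v\pmod I$ with $f_0'(v)=f_0(v')$. Let $e=\pm1$ be the sign of the Jacobian of $(v',w')$ with respect to $(v,w)$.

Let $\delta_j=1$ if $\epsilon_j=\epsilon_j'$, and $\delta_j=-i\epsilon_j$ otherwise. Define $\psi$ by $v'\circ\psi=v$ and $w_j'\circ\psi=\delta_jw_j$. Then $\psi$ satisfies the hypotheses of (P2), and
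\[ \det d\psi(p)\in e\,(-i)^{k_{\pi'}-k_\pi}\R_{>0}. \]
The preimage of $L_{0,\R}$ under $\psi$ is $\{v\text{ real},\ w_j\in\delta_j^{-1}\R\}$. When $\delta_j\neq1$, the lines $e^{i\epsilon_j\theta}\R$, for $0\le\theta\le\pi/2$, join the oriented line $\R$ to $\delta_j^{-1}\R$. In a product neighborhood, these rotations give a proper homotopy inside
\[ A=\{v\text{ real},\ \Im(\epsilon_jw_j^2)\ge0\text{ for all }j\}. \]
We have $A\subset\{\Im f_\pi\ge0\}$ and $A\cap X\subset Z$, so \eqref{eq:cycle} shows that $\psi_*c_\pi=e\,c_{\pi'}$. By (P2), the class $c_\pi\otimes\beta$ corresponds to $c_{\pi'}\otimes e(\det d\psi)^{-1}\beta$. The element $e(\det d\psi)^{-1}\beta$ of $Q_{\pi'}$ is a positive multiple of $\beta'$, and hence equals $\beta'$.
\end{proof}

It remains to choose the signs coherently. This is where (A.2) is used.

\begin{lemma}\label{lem:signs}
For each real polarization $\pi$ one can choose a continuous section $\beta_\pi$ of $Q_\pi$ over $Z\cap U$, so that $\beta_{\pi'}/\beta_\pi\in i^{k_{\pi'}-k_\pi}\R_{>0}$ wherever both are defined.
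\end{lemma}

\begin{proof}
Choose a compatible almost complex structure on $M_\R$. Since $w_2(M_\R)=0$, the Hermitian line bundle $\det_\C TM_\R$ has a square root. Consider pairs $(\ell,\xi)$, where $\ell$ is a Lagrangian subspace of a tangent space to $M_\R$, and $\xi$ is a unit vector of the square root with $\xi^2\in\det_\R\ell$. They form a four-fold cover of the bundle of Lagrangian Grassmannians, and $\xi^2$ orients $\ell$. Since $L_{j,\R}$ is simply connected, its tangent spaces admit a continuous lift $\xi_j$. For the same reason there is a continuous section $\eta_j$ of $K_{L_j}^{1/2}$ over $L_{j,\R}$ whose square is a real volume form, positive for the orientation $\xi_j^2$.

For a real polarization $\pi$ and $p\in Z$, let $H$ be the Hessian of $f_\pi$ at $p$. The graphs of $tH$, for $0\le t\le1$, form a path $\gamma_\pi$ from $T_pL_{0,\R}$ to $T_pL_{1,\R}$. Its lift starting at $\xi_0$ ends at $i^{\mu_\pi}\xi_1$, where $\mu_\pi\in\Z/4$ is locally constant in $p$. Every plane on the path projects isomorphically to $T_pL_{0,\R}$. Therefore
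\begin{equation}\label{eq:parity}
\pi_*(\eta_1^2)\in(-1)^{\mu_\pi}\R_{>0}\cdot\eta_0^2.
\end{equation}

The difference $\mu_{\pi'}-\mu_\pi$ is the Maslov index modulo $4$ of the loop formed by $\gamma_{\pi'}$ and the reverse of $\gamma_\pi$. To compute it, let $\ell$ be the graph of $-q$ in the polarization $\pi$, where $q$ is a sufficiently small positive definite form. Then $\ell$ is also the graph of a small negative definite form in the polarization $\pi'$. The plane $\gamma_\pi(t)$ meets $\ell$ in $\ker(tH+q)$. These intersections have total dimension $k_\pi$ and all have the same sign, since the crossing form is $-q/t$. The same holds for $\pi'$. Hence $\mu_{\pi'}-\mu_\pi=s(k_{\pi'}-k_\pi)$, where $s=\pm1$ depends only on conventions.

By \eqref{eq:parity}, exactly one $\beta_\pi\in Q_\pi$ over $p$ satisfies $\beta_\pi(\eta_1)\in i^{s\mu_\pi}\R_{>0}\cdot\eta_0$. These choices have the required property.
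\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
By Lemmas~\ref{lem:change} and \ref{lem:signs}, the classes $c_\pi\otimes\beta_\pi$ glue to a section of $\mc S$. It vanishes nowhere, by Proposition~\ref{prop:nonzero}. Its restrictions to the components of $Z$, extended by zero, are linearly independent. Now apply \eqref{eq:reduce}.
\end{proof}

\section{Detection results}\label{sec:detect}

\subsection{The unitary locus}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
(a) Define $\sigma$ on $M=X^\tau_{irr}(\Sigma)$ by $\rho\mapsto(\rho^*)^{-1}$, where $*$ is the conjugate transpose. This conjugates every trace and preserves $L_0$ and $L_1$. The form $\omega$ is built from the cup product and the trace pairing, so $\sigma^*\omega=\bar\omega$. Let $M_\R$ be the set of irreducible $\su$ characters in $M$. It is closed in $M$, because $\su$ is compact. It is a manifold of real dimension $6g-2$, so it is open in the fixed set of $\sigma$. We have $Z=Z^\tau(K)$.

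By Section~\ref{sec:char}, the reducible character is isolated in $X^\tau(K)$. Hence $X$ is closed in $X^\tau(K)$ and $Z$ is compact. Trace functions give the embedding required in (A.1).

As in \eqref{eq:L}, the manifold $L_{j,\R}$ is a free circle quotient of $\su^g\setminus\op{U}(1)^g$. The removed set has real codimension $2g$, so $L_{j,\R}$ is simply connected. Next, $M_\R$ is the quotient by a free $\op{SO}(3)$ action of the irreducible part of the preimage of $1$ under
\[ \su^{2g}\times S^2\times S^2\to\su,\qquad (A_i,B_i,C_1,C_2)\mapsto\textstyle\prod[A_i,B_i]\,C_1C_2, \]
where $S^2$ is the conjugacy class of trace $\tau$. This map is a submersion at irreducible points. Let $V\to M_\R$ be the oriented rank three bundle associated to the adjoint representation. The bundles $T\su$ and $TS^2\oplus\R$ are equivariantly trivial with fiber $\mathfrak{su}(2)$. Therefore
\[ TM_\R\oplus V^{\oplus2}\oplus\R^2\cong V^{\oplus(2g+2)}. \]
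As $w_1(V^{\oplus2})$ and $w_2(V^{\oplus2})$ vanish, we get $w_2(M_\R)=0$. This proves (A.2), and Theorem~\ref{thm:real} applies.

(b) Use a closed Heegaard surface of genus $g\geq3$. The trivial character is the only reducible one, and it is isolated because $H^1(Y;\C)=0$. This gives (A.1). The reducible tuples have codimension $2g-2\ge4$ in $\su^g$, so $L_{j,\R}$ is simply connected. Omitting the two spheres above gives $TM_\R\oplus V^{\oplus2}\cong V^{\oplus2g}$, so again $w_2(M_\R)=0$.
\end{proof}

\subsection{The three-sphere and the unknot}
We need two existence results for representations. Both are consequences of known theorems.

\begin{lemma}\label{lem:closed}
Let $Y\ne S^3$ be an integral homology sphere. Then either $Z(Y)\ne\emptyset$, or there is an irreducible $\rho_0\colon\pi_1(Y)\to G$ with $H^1(Y;\op{Ad}\rho_0)=0$.
\end{lemma}

\begin{proof}
Write $Y=Y_1\#Y_2$ with $Y_1\ne S^3$ prime. By geometrization, $Y_1$ is Seifert fibered, toroidal or hyperbolic. In the first two cases $\pi_1(Y_1)$ has an irreducible $\su$ representation, by \cite{FS} and \cite[Theorem 1.1]{LPZ} respectively, and it pulls back to $\pi_1(Y)$. In the last case, let $\rho_0$ be a lift of the holonomy on $\pi_1(Y_1)$ and trivial on $\pi_1(Y_2)$. Weil rigidity and the Mayer--Vietoris sequence give $H^1(Y;\op{Ad}\rho_0)=0$.
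\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
In the first case of Lemma~\ref{lem:closed}, use Theorem~\ref{thm:bound}(b). In the second, $[\rho_0]$ is a reduced isolated point of the character scheme, and contributes a summand $\Z$ to $\HP^0(Y)$.
\end{proof}

\begin{proposition}[Kronheimer--Mrowka]\label{prop:KM}
Let $K$ be a knot in an integral homology sphere $Y$ whose exterior is irreducible and is not a solid torus. Then $Z^0(K)\ne\emptyset$.
\end{proposition}

\begin{proof}
For $Y=S^3$ this is \cite[Corollary 7.17]{KM10}, and the general case has the same source. The knot has Seifert genus $h>0$, and the complement of a minimal genus Seifert surface is a taut sutured manifold. By \cite[Theorem 7.12]{KM10} and the proof of \cite[Proposition 7.16]{KM10}, the instanton knot homology $\mathit{KHI}(Y,K)$ is nonzero in the gradings $\pm h$. It is isomorphic to $I^\natural(Y,K)\otimes\C$ \cite[Proposition 1.4]{KM11}. By \cite{DS}, the group $I^\natural(Y,K)$ is the homology of a complex $C\oplus C[1]\oplus\Z$, where one may take $C=0$ if $Z^0(K)$ is empty. In that case it would have rank one.
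\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\tau=0$ we have $m^2=-1$, and $\Delta_K(-1)$ is odd. By Theorem~\ref{thm:bound}(a), we are done whenever $Z^0(K)\ne\emptyset$. Write the exterior of $K$ as $E'\#Y'$, where $Y'$ is a homology sphere and $E'$ is the irreducible exterior of a knot in a homology sphere. If $E'$ is not a solid torus, pull back a representation given by Proposition~\ref{prop:KM}. This covers all nontrivial knots in $S^3$.

Otherwise the knot group is $\pi_1(Y)*\langle\mu\rangle$, and by hypothesis $Y\ne S^3$. An irreducible $\su$ representation of $\pi_1(Y)$ extends to a point of $Z^0(K)$. If there is none, take $\rho_0$ from Lemma~\ref{lem:closed}. Its extensions form a connected component of $\mathscr X^0_{irr}(K)$, isomorphic as a scheme to the conjugacy class of traceless elements of $G$. This is a smooth complex surface homotopy equivalent to $S^2$. On it, $P$ is a rank one local system in degree $-2$ \cite[Section 4.1]{CM}, which must be trivial. So the component contributes $H^2(S^2;\Z)=\Z$ to $\HP^0_\tau(K)$.
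\end{proof}

\section{Independence of the parameter}\label{sec:param}

\subsection{The family}
Let $B=\C\setminus\{\pm2\}$. As $\tau$ varies, the spaces $M$ and $L_j$ form smooth algebraic families $\mc M\to B$ and $\mc L_j\to B$, and $\omega$ depends holomorphically on $\tau$. Let $\mc X=\mc L_0\cap\mc L_1$, with ideal $\mc I\subset\mc O_{\mc L_0}$. By \eqref{eq:L}, the map $\mc L_j\to B$ is a fiber bundle with simply connected fiber, over a base homotopy equivalent to a graph. So $H^2(\mc L_j;\Z/2)$ injects into the cohomology of a fiber. Hence the relative canonical bundle has a square root, which we fix.

Choose an algebraic Whitney stratification of $\mc X$ in which the distinguished subvarieties of $\mc I$ are unions of strata. After removing finitely many points from $B$, we may assume that every stratum maps submersively to $B$.

Near any $p\in\mc X$ there are polarizations $\pi$ depending holomorphically on $\tau$. Each gives a double cover $Q_\pi$ and a function $F(z,\tau)$ on an open subset of $\mc L_0$, whose $z$-derivatives generate $\mc I$. The inequality in the next lemma is Teissier's condition (c) from \cite{Tei}.

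\begin{lemma}\label{lem:teissier}
After adding a function of $\tau$ to $F$, we may assume that $F$ vanishes at the points of $\mc X$ near $p$. Then $\partial_\tau F$ lies in the integral closure of $\mc I$. That is, $|\partial_\tau F|\le C|d_zF|$ near $p$, for some constant $C$.
\end{lemma}

\begin{proof}
By local topological triviality of Whitney stratifications, $p$ has arbitrarily small neighborhoods in $\mc X$ with connected fibers over a disk in $B$. The function $F$ is locally constant on each fiber of $\mc X$, so near $p$ it depends only on $\tau$. This function of $\tau$ is holomorphic, since the stratum of $p$ contains a local section over $B$. We subtract it.

Let $E$ be a component of the exceptional divisor in the normalized blowup of $\mc I$, and let $e$ be the order of $\mc I$ along $E$. We must show that $\op{ord}_E\partial_\tau F\ge e$. By our choice of $B$, the function $\tau$ is nonconstant on $E$. So at a general point of $E$ there are coordinates $(\tau,w,\dots)$ in which $E=\{w=0\}$ and $F$ is $w^a$ times a unit, with $a\ge1$. Write $\tilde\partial_\tau$ for the $\tau$-derivative in these coordinates. The chain rule gives
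\[ \partial_wF=\sum_k\partial_{z_k}F\cdot\partial_wz_k,\qquad \tilde\partial_\tau F=\partial_\tau F+\sum_k\partial_{z_k}F\cdot\tilde\partial_\tau z_k. \]
The first equation shows that $a-1\ge e$. In the second, the left side has order at least $a$ and the sum has order at least $e$. The claim follows.
\end{proof}

We normalize $F$ in this way from now on. Then the critical set of $F$, as a function of all its variables, is the underlying set of $\mc X$. Moreover, the Jacobian ideal of $F$ has the same integral closure as $\mc I$. By Lemma~\ref{lem:constr}, $\phi_F$ is constructible with respect to our stratification.

\begin{lemma}\label{lem:basechange}
Let $j$ be the inclusion of a fiber of $\mc L_0\to B$. The natural map $j^*\phi_F[-1]\to\phi_{F\circ j}$ is an isomorphism.
\end{lemma}

\begin{proof}
The sheaf $\Z_{\{\Im F<0\}}$ is the increasing union of the sheaves $\Z_{\{\Im F<-\epsilon\}}$, and the sets $\{\Im F<-\epsilon\}$ have smooth boundary. So its microsupport lies in the closure of the set of real multiples of $d\Im F$ \cite[Exercise V.7]{KS}. Passing to the complement and dualizing, we get the same bound for $\mc G=R\Gamma_{\{\Im F\ge0\}}(\Z)$. By Lemma~\ref{lem:teissier}, every covector $\xi$ in this closure satisfies $|\xi_\tau|\le C|\xi_z|$. Thus $j$ is noncharacteristic for $\mc G$, and $j^*\mc G\cong j^!\mc G[2]$ by \cite[Proposition 5.4.13]{KS}. Since $j^!$ commutes with local cohomology, $j^!\mc G[2]=R\Gamma_{\{\Im(F\circ j)\ge0\}}(\Z)$.
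\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $F,F'$ be the normalized functions of two polarizations $\pi,\pi'$. By Lemma~\ref{lem:moser}(a), $F'-F$ lies in $\mc I^2$ up to a function of $\tau$. That function vanishes on $\mc X$, and so is zero. Lemma~\ref{lem:moser}(b) then gives, locally, a biholomorphism $\psi$ over $B$ that is the identity on $\mc X$ and satisfies $F'\circ\psi=F$. Consider the isomorphism
\[ \psi_*\otimes(\det d\psi)^{-1}\colon\ \phi_F\otimes_{\Z/2}Q_\pi\longrightarrow\phi_{F'}\otimes_{\Z/2}Q_{\pi'}. \]
The determinant is the same on the total space as on the fibers. The analytic space $\Crit F$ is contained in $\mc X$, so (P4) applied to $F$ shows that the isomorphism does not depend on $\psi$. These isomorphisms therefore satisfy the cocycle condition. Perverse sheaves form a stack, so we obtain a perverse sheaf $\mc P$ on $\mc X$, constructible with respect to our algebraic stratification.

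By Lemma~\ref{lem:basechange}, the restriction of $\mc P[-1]$ to the fiber over $\tau$ has the local models (P1). Its transition maps are those of (P2). So it is isomorphic to $P^\bullet_\tau(K)$.

Finally, remove finitely many more points from $B$ so that $\mc X\to B$ is a locally trivial stratified fibration \cite[Section 5]{Ver}. In a trivialization over a disk, $\mc P$ is pulled back from a fiber. Hence the cohomology sheaves of the direct image of $\mc P[-1]$ are local systems on $B$, with stalks $\HP^*_\tau(K)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
By Theorem~\ref{thm:generic}, it is enough to treat infinitely many $\tau$. If $K$ is hyperbolic, the component of the character variety through a lift of the holonomy is a curve on which the meridian trace is nonconstant. So $X^\tau_{irr}(K)$ has an isolated point for generic $\tau$. Such a point contributes to $\HP^0_\tau(K)$ a free summand whose rank is a Milnor number, and hence positive.

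In the other case, Theorem~\ref{thm:bound}(a) reduces us to showing that $Z^\tau(K)\ne\emptyset$ for infinitely many $\tau$. We argue as in the proof by Dunfield and Garoufalidis \cite{DG} that the $A$-polynomial is nontrivial. By \cite{KM04}, the $1/k!$ surgery on $K$ has an irreducible $\su$ representation for each $k\geq 1$. Its eigenvalues $(m,l)$ on the meridian and longitude satisfy $ml^{k!}=1$ and $m\ne\pm1$. If one pair occurred for infinitely many $k$, then $l$ would be a root of unity, forcing $m=1$. So there are infinitely many pairs. If $m$ took only finitely many values, the longitude trace would be nonconstant on a curve in some $X^\tau(K)$. An ideal point where it has a pole would give an essential surface with meridional boundary \cite{CCGLS}, contrary to hypothesis.
\end{proof}

\section{Connected sums of knots}\label{sec:sums}

The stalkwise Euler characteristic of $P$ is the Behrend function $\nu_X$. In a local model it is given by
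\begin{equation}\label{eq:behrend}
\nu_X(p)=(-1)^n\bigl(1-\chi(\op{MF}_f(p))\bigr),
\end{equation}
where $\op{MF}_f(p)$ is the Milnor fiber. Consequently $\chi_\tau(K)$ is the weighted Euler characteristic $\chi(X,\nu_X)$; see \cite[Section 2.4]{CN}. Following \cite{CM, CN}, we use the bending action on a connected sum. The new step is to evaluate $\nu_X$ at its fixed points when the abelian representation is degenerate. For this we use the localization argument of Behrend--Fantechi \cite{BF} and Li--Qin \cite{LQ}.

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
For $a=1,2$, let $R_a$ be the scheme of representations of the group of $K_a$ that send the meridian to $D$. The torus $T$ acts on it by conjugation. The first homology of the exterior is freely generated by the meridian, so the fixed scheme is one reduced point, the diagonal representation $\theta_a$. Elsewhere the action is free. Writing $X_a=\mathscr X^\tau_{irr}(K_a)$ and $X=\mathscr X^\tau_{irr}(K_1\#K_2)$, we have
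\[ X_a=(R_a)_{irr}/T,\qquad X=(R_1\times R_2)_{irr}/T. \]
Let $T$ act on $X$ through the second factor. The fixed points are the $[\rho_1,\theta_2]$ and the $[\theta_1,\rho_2]$ with $\rho_a$ irreducible. Near a point of the first kind, $X$ is equivariantly isomorphic to $X_1\times R_2$, and similarly for the second kind. So the fixed scheme is $X_1\sqcup X_2$. The action is free on its complement and preserves $\nu_X$, so the complement contributes zero to $\chi(X,\nu_X)$. By symmetry, it remains to show that $\nu_X(p)=\nu_{X_1}(p)$ for $p=[\rho_1,\theta_2]$.

Use the connected sum of Heegaard splittings of genera $g_1$ and $g_2$, as in \cite[Section 7.4]{CM}. The separating curve of the sum is a meridian in both handlebodies. On the open subset of $M$ where its holonomy has an eigenvalue near $m$, bending along it defines a holomorphic action of $T$. This is Goldman's twist flow \cite{Gol}, so it is symplectic. It preserves $L_0$ and $L_1$ and extends the action on $X$. In the model \eqref{eq:L} it conjugates the last $g_2$ matrices, which are diagonal at $p$. So for each $j$, the nonzero weights of $T_pL_j$ are $1$ and $-1$, each with multiplicity $g_2$.

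Decompose $T_pM=V_{-1}\oplus V_0\oplus V_1$ by weight. In $V_0$, choose a Lagrangian complement to the weight zero parts of both $T_pL_j$. In $V_1$, choose a common complement to their weight one parts, and in $V_{-1}$ take its annihilator. The sum is an invariant Lagrangian subspace transverse to both $T_pL_j$. The equivariant Darboux--Weinstein theorem for the circle $S^1\subset T$ now gives an invariant polarization at $p$. Its function $f$ is $S^1$-invariant, and we choose coordinates on $U$ in which the action is linear.

The circle acts on $\op{MF}_f(p)$. Its fixed set is the Milnor fiber of the restriction of $f$ to the fixed subspace $U^T$, so the two Milnor fibers have the same Euler characteristic. By invariance, the critical space of $f|_{U^T}$ is the fixed scheme of $X$, which near $p$ is $X_1$. The codimension of $U^T$ in $U$ is $2g_2$, which is even. Formula \eqref{eq:behrend} gives $\nu_X(p)=\nu_{X_1}(p)$.
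\end{proof}

\end{document}
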